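\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rev}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\opt}{\text{\textsc{Opt}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Tight Bounds for Bayesian Sequential Auctions\\ with Correlated Values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When auctions are held one after another, the announcements made in each round shape the bidding in later rounds. Syrgkanis and Tardos (2012) studied two such first price auctions, the cut auction for matroids and the item auction for single-value matching markets. For correlated values, with only winners and prices announced, they bounded the price of anarchy of both by $1+\frac{e}{e-1}\approx 2.58$. We determine both prices of anarchy. For matroids the answer is $\frac{e}{e-1}\approx1.582$, the same as for a single item. For single-value matching markets it is $1+1/\lambda\approx 2.188$, where $\lambda\in(0,1)$ solves $\lambda=1-e^{-1-\lambda}$. We then remove the restriction on announcements. If all bids are made public, no constant bound survives: with $n$ players and $m$ rounds, the price of anarchy of both auctions is $\Theta(\min\{\sqrt m,\ \log n/\log\log n\})$. The upper bounds hold for all mixed Bayes-Nash equilibria, and the lower bounds use pure perfect Bayesian equilibria.
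\end{abstract}

\section{Introduction}

A sequence of first price auctions needs little coordination: each round involves a few bidders, selects one winner and charges him his bid. The equilibria of such a sequence are much less simple than its rules. Bidders weigh the present round against later ones, and they learn about each other along the way. Since these equilibria can rarely be computed, it is useful to have welfare guarantees that apply to all of them.

Syrgkanis and Tardos \cite{ST12} gave such guarantees under incomplete information. For arbitrarily correlated values they proved a bound of $1+\frac e{e-1}$ on the price of anarchy in two environments. In the first, the winners must form a base of a matroid, and each round is an auction among the elements of a cut. In the second, items are sold one at a time, and each player has a single value for obtaining any item from a known set. The argument requires that a round reveal only its winner and its price. This leaves two questions. What is the true price of anarchy in each environment? What happens when losing bids are revealed too? This paper answers both.

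The obstacle to the first question lies with the players who win in equilibrium. A loser can change his bids unnoticed until he wins, but a winner who changes his bid changes an announcement. The proof in \cite{ST12} therefore extracts nothing from the deviations of winners, which costs an additive $1$ in the bound. We observe that a winner also goes unnoticed up to his first win, and that he has no need to predict anything after it. We exploit this with a deviation that keeps the equilibrium bids but places a random floor under them.

The obstacle to the second question is that a public losing bid can be punished. A deviating player may then have only one attempt, and correlation can hide the right moment for it. We show that the moment can indeed be hidden, but that a loss of a factor $K$ takes about $K^2$ rounds and $K^{\Theta(K)}$ players.

\subsection{Our Results}

In Section \ref{sec:matroid} we show that the price of anarchy of the cut auction is exactly $\frac e{e-1}$. The new part is the upper bound, since a single first price auction with correlated values already loses this factor \cite{Syr14}. In the worst case, then, neither the matroid constraint nor the sequential format causes any further loss.

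In Section \ref{sec:matching} we show that the price of anarchy in single-value matching markets is exactly $1+1/\lambda\approx2.188$. The lower bound holds for perfect Bayesian equilibria in which no player bids above his value after any history. So the two environments, which shared one bound in \cite{ST12}, have different prices of anarchy.

In Section \ref{sec:public} we let all bids be announced. The price of anarchy of both auctions becomes
\[
\Theta\Big(\min\Big\{\sqrt m,\ \frac{\log n}{\log\log n}\Big\}\Big).
\]
Hence the restriction on announcements cannot be dropped from the constant bounds, either ours or those for correlated values in \cite{ST12}. Correlation is needed for this failure: with independent values we show that the cut auction has a constant price of anarchy even when bids are public.

All our lower bounds use correlated values and a tie-breaking order of our choice. We do not determine the exact constants for independent values.

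\subsection{Related Work}

Paes Leme, Syrgkanis and Tardos \cite{PST12} began the study of the price of anarchy of sequential auctions with many bidders, under full information. They introduced the cut auction, and proved a bound of $2$ for pure equilibria in matching markets. The work closest to ours is \cite{ST12}. We know of no earlier improvement of its bound for the cut auction. That paper also proves a bound of $\frac{2e}{e-1}$ for general unit-demand players with independent types, a setting we do not treat; the argument was generalized in \cite{ST13}. Thang \cite[Theorem 10]{Tha17} states a bound of $2$ for perfect Bayesian equilibria in matching markets. Theorem \ref{thm:matching-lower} shows that such a bound cannot hold for correlated values. Beyond unit demand, sequential auctions can be very inefficient even with full information \cite{PST12,FLS13}.

For one item, the price of anarchy of the first price auction is $\frac e{e-1}$ with correlated values \cite{ST13,Syr14} and $\frac{e^2}{e^2-1}$ with independent values \cite{JL23}. Raising all bids below a threshold to that threshold is the uniform upward deviation that Bergemann, Brooks and Morris \cite{BBM17} use for a single item. We apply it across rounds, and draw the threshold from a density of the form used in \cite{ST12,ST13}. The constant $2.188$ has appeared before, for uniform price auctions \cite{BMTT19}, for autobidders \cite{DMMZZ22} and for bidders with budgets \cite{KST26}.

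Bergemann and H\"orner \cite{BH18} show that disclosing bids can support inefficient equilibria in repeated first price auctions. Our example with public bids hides a player's cheap item among a pool of expensive ones. This idea comes from the lower bounds for simultaneous auctions with correlated values in \cite{BR11,FFGL13}.

\section{A Basic Example and Preliminaries}
\label{sec:prel}

We begin with a one-item auction on which two of our lower bounds are built. For $\alpha=1/e$ it is the example of Syrgkanis \cite{Syr14}. Fix $\alpha\in(0,1)$ and let $\theta$ be a random variable on $[0,1-\alpha]$ with
\begin{equation}\label{eq:theta}
\Pr[\theta\le t]=\frac{\alpha}{1-t},\qquad\text{so that}\qquad
\E[\theta]=1-\alpha-\alpha\ln\frac1\alpha .
\end{equation}
Player $A$ has value $1$, and players $C$ and $C'$ both have value $\theta$. Ties favor $A$, then $C$.

\begin{lemma}\label{lem:example}
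It is an equilibrium for $A$ to bid $0$ and for $C$ and $C'$ to bid $\theta$. The expected welfare is $1-\alpha\ln\frac1\alpha$.
\end{lemma}
\begin{proof}
Each of $C,C'$ faces a bid equal to his value, so neither can obtain positive utility. A bid $t\le1-\alpha$ gives $A$ utility $(1-t)\Pr[\theta\le t]=\alpha$, and a higher bid gives less. Player $A$ wins exactly when $\theta=0$, so the welfare is $\alpha+\E[\theta]$.
\end{proof}

\subsection{Sequential First Price Auctions}

There is a set $N$ of $n$ players. The profile $v$ of nonnegative values is drawn from a commonly known joint distribution with finite means, and player $i$ learns $v_i$. There are $m$ auctions. In auction $j$, the players of a publicly known nonempty set $N_j$ submit nonnegative bids. The highest bidder $w_j$ wins and pays his bid $p_j$. Ties are broken by a fixed priority order, which is arbitrary in the upper bounds. The utility of player $i$ is $u_i=v_ix_i-P_i$, where $x_i$ indicates that he wins at least once and $P_i$ is his total payment. We consider two ways of choosing the sets $N_j$.

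In the \textbf{cut auction}, $N$ is the ground set of a matroid of rank $m$. The set $N_j$ is a cut containing no earlier winner, chosen as a function of the earlier announcements. By a cut we mean the complement of a proper flat; examples are the cocircuits of a matroid and the edge cuts of a graph.\footnote{Some such convention is needed: if $N_j$ could be any set meeting all bases, the winners would not have to be independent. Our lower bounds use only cocircuits.} We write $\opt(v)$ for a base of maximum value.

In the \textbf{item auction} for a single-value matching market, player $i$ takes part in a commonly known set $S_i$ of auctions, so $N_j=\{i:j\in S_i\}$. He may keep bidding after he has won. We write $\opt(v)$ for a set of maximum value among the sets of players that can be matched to distinct items of their sets $S_i$.

With \textbf{hidden losing bids}, only the pair $(w_j,p_j)$ is announced after auction $j$. This is the model of \cite[Section 4]{ST12}, and we use it until Section \ref{sec:public}. With \textbf{public bids}, every player's bid is announced.

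\subsection{Equilibria and Efficiency}

A strategy maps a player's value, a private random seed and his observations to bids. In a Bayes-Nash equilibrium no player can raise his expected utility by changing his strategy. A perfect Bayesian equilibrium also specifies beliefs, updated by Bayes' rule whenever it applies, under which the strategies are optimal after every history.

For a given equilibrium put
\[
U=\E\sum_i u_i,\qquad \rev=\E\sum_j p_j,\qquad SW=\E\sum_i v_ix_i=U+\rev .
\]
A player can always bid $0$, so $U\ge0$ and $\rev\le SW$. Let $W(v)=\sum_{i\in\opt(v)}v_i$ and $SW_\opt=\E[W(v)]$. The Bayes-Nash price of anarchy is the supremum of $SW_\opt/SW$ over instances and equilibria.

Fixing all values and seeds determines the play, which we call a \emph{run}. We always compare a deviation with the equilibrium run for the same values and seeds. The symbols $w_j,p_j,u_i,P_i$ refer to the equilibrium run.

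The only combinatorial fact we need is the following. For cut auctions it is the participation lemma of \cite{PST12}, whose proof we include.

\begin{lemma}[\cite{PST12}]\label{lem:match}
In every run of either auction there is an injective map $\mu:\opt(v)\to[m]$ with $i\in N_{\mu(i)}$ for all $i\in\opt(v)$.
\end{lemma}
\begin{proof}
For the item auction take an optimal matching. In the cut auction, $H_j=N\setminus N_j$ is a flat that contains $w_1,\dots,w_{j-1}$ but not $w_j$. Given $j_1<\dots<j_k$, let $F_l=H_{j_l}\cap\dots\cap H_{j_k}$ and $F_{k+1}=N$. These flats form a chain, and $w_{j_l}\in F_{l+1}\setminus F_l$. Hence $F_1$ has rank at most $m-k$, and the base $\opt(v)$ has at least $k$ elements in $N\setminus F_1=N_{j_1}\cup\dots\cup N_{j_k}$. By Hall's theorem the $m$ auctions can be matched to the $m$ elements of $\opt(v)$.
\end{proof}

\section{Matroid Auctions}
\label{sec:matroid}

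We first describe the deviation used in this section and the next, and then apply it to the cut auction.

\subsection{Bidding with a Floor}

Fix an equilibrium of either auction with hidden losing bids. For $t\in[0,v_i]$, player $i$ \emph{bids with floor $t$} as follows. In each of his auctions he computes the bid $b$ that his equilibrium strategy recommends. He does this from his value, his seed and the announcements so far, as if he had followed its earlier recommendations. (If the announcements are inconsistent with those recommendations, he takes $b=0$.) He then submits
\[
\min\{v_i,\max\{b,t\}\}.
\]
After his first win he bids $0$. Let $u_i'(t)$ be his resulting utility.

\begin{lemma}\label{lem:floor}
Fix a run, a player $i$, and a floor $t\in[0,v_i]$ different from all of $p_1,\dots,p_m$. Let $J_i$ be the set of auctions in which $i$ takes part in the equilibrium run, up to and including his first win if he has one. Then:
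\begin{enumerate}
\item[(a)] $u_i'(t)\ge0$.
\item[(b)] If $p_j<t$ for some $j\in J_i$, then $u_i'(t)=v_i-t$.
\item[(c)] If $i$ wins in the equilibrium run and his first win is at price $q$, then $u_i'(t)\ge v_i-\max\{q,t\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The player pays only at his first win, and then at most $v_i$. This proves (a).

For (b) and (c), let $j$ be the first auction of $J_i$ with $p_j<t$ or $w_j=i$. We claim that the deviation changes no announcement before auction $j$. Suppose it has changed none before some auction $k<j$. Then auction $k$ has the same participants as in the equilibrium run, and the other players submit the same bids. If $i$ takes part, then $w_k\ne i$ and $p_k>t$. His new bid is either at most his equilibrium bid or equal to $t$. In both cases it loses to the bid of $w_k$, so the announcement is again $(w_k,p_k)$. The claim follows by induction.

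In auction $j$ the player therefore faces the equilibrium bids, and the recommended bid $b$ is his own equilibrium bid. If $p_j<t$, then $b\le p_j<t$, so he bids $t$ and wins. His utility is $v_i-t$, as both (b) and (c) require.

Otherwise $j$ is his first win and $b=q=p_j>t$. Then $j$ is the last element of $J_i$, so the hypothesis of (b) fails. If $q\le v_i$, he bids $q$ and wins, obtaining $v_i-q$. If $q>v_i$, then (c) follows from (a).
\end{proof}

\subsection{Bayes-Nash Price of Anarchy}

\begin{theorem}\label{thm:matroid}
With hidden losing bids and arbitrarily correlated values, the Bayes-Nash price of anarchy of the cut auction is exactly $\frac e{e-1}$.
\end{theorem}
\begin{proof}
Let a player with $v_i>0$ bid with a floor $t$ drawn from the density $\frac1{v_i-t}$ on $[0,(1-\frac1e)v_i]$. A player with $v_i=0$ bids $0$. This deviation uses only the player's own information, so $\bar u_i=\E_t[u_i'(t)]$ satisfies $\E[u_i]\ge\E[\bar u_i]$. In any fixed run, $t$ almost surely differs from all prices.

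Fix a run and let $i\in\opt(v)$. A winner belongs to no later cut, so $J_i$ consists of all the auctions in which $i$ takes part. In particular $\mu(i)\in J_i$, whether or not $i$ wins in equilibrium. By parts (a) and (b) of Lemma \ref{lem:floor},
\[
\bar u_i\ \ge\ \int_0^{(1-1/e)v_i}\one\{t>p_{\mu(i)}\}\,dt\ \ge\ \Big(1-\frac1e\Big)v_i-p_{\mu(i)} .
\]
All other players have $\bar u_i\ge0$. Since $\mu$ is injective, summing and taking expectations gives $U\ge(1-\frac1e)SW_\opt-\rev$. That is, $SW\ge(1-\frac1e)SW_\opt$.

Lemma \ref{lem:example} with $\alpha=1/e$ is a cut auction of rank one with $SW=1-\frac1e$ and $SW_\opt=1$. Direct sums of independent copies attain the same ratio at every rank.
\end{proof}

\section{Single Value Matching Markets}
\label{sec:matching}

In the item auction a player may win before his optimal item is offered, so $\mu(i)$ need not lie in $J_i$. This is the step at which the preceding proof fails, and the price of anarchy is indeed larger. Let $\lambda\approx0.8414$ be the solution in $(0,1)$ of
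\begin{equation}\label{eq:lambda}
\ln\frac1{1-\lambda}=1+\lambda .
\end{equation}
It is unique because $\ln\frac1{1-x}-x$ increases from $0$ to $\infty$ on $(0,1)$.

\subsection{Bayes-Nash Price of Anarchy}

The proof uses part (c) of Lemma \ref{lem:floor} to show that a winner who bids with a random floor keeps a fixed share of his equilibrium utility.

\begin{theorem}\label{thm:matching}
With hidden losing bids and arbitrarily correlated values, the Bayes-Nash price of anarchy of the item auction in single-value matching markets is at most $1+1/\lambda\approx2.188$.
\end{theorem}
\begin{proof}
Let a player with $v_i>0$ bid with a floor $t$ drawn from the density $\frac1{(1+\lambda)(v_i-t)}$ on $[0,\lambda v_i]$, which integrates to $1$ by \eqref{eq:lambda}. A player with $v_i=0$ bids $0$, and the inequalities below are trivial for him. As before put $\bar u_i=\E_t[u_i'(t)]$, and fix a run.

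Suppose that $i\in\opt(v)$ wins nothing. Then $J_i=S_i$ contains $\mu(i)$, and parts (a) and (b) of Lemma \ref{lem:floor} give
\begin{equation}\label{eq:loser}
(1+\lambda)\bar u_i\ \ge\ \lambda v_i-p_{\mu(i)} .
\end{equation}
Next let $i$ be any winner, and let $q$ be the price of his first win. By parts (a) and (c),
\[
u_i'(t)\ \ge\ \min\{v_i-t,\ (v_i-q)^+\}\ \ge\ \frac{(v_i-t)(v_i-q)^+}{v_i},
\]
since both terms of the minimum lie in $[0,v_i]$. Integrating over $t$ and using $P_i\ge q$ gives
\begin{equation}\label{eq:winner}
(1+\lambda)\bar u_i\ \ge\ \lambda(v_i-q)^+\ \ge\ \lambda u_i .
\end{equation}
The remaining players have $\bar u_i\ge0$.

The players in \eqref{eq:loser} have total value at least $W(v)-\sum_iv_ix_i$, and their auctions $\mu(i)$ are distinct. Every player who wins nothing has $u_i=0$. Summing over the players and using the equilibrium condition, we obtain
\[
(1+\lambda)U\ \ge\ \lambda(SW_\opt-SW)-\rev+\lambda U .
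\]
Thus $SW=U+\rev\ge\lambda(SW_\opt-SW)$, which proves the theorem.
\end{proof}

\subsection{A Tight Example}

We modify the example of Section \ref{sec:prel} so that the low-value winner could have been served by a second item, which is wasted in equilibrium. One additional player, shared by many copies of the example, deters him from waiting for it.

\begin{theorem}\label{thm:matching-lower}
For every $\delta>0$ there is a single-value matching market with a pure perfect Bayesian equilibrium in which $SW_\opt/SW\ge1+1/\lambda-\delta$. After every history, each player bids at most his value, and bids $0$ if he already holds an item.
\end{theorem}
\begin{proof}
Let $\alpha=1-\lambda$, and let $\theta_1,\dots,\theta_\ell$ be independent with distribution \eqref{eq:theta}. By \eqref{eq:lambda},
\begin{equation}\label{eq:welfare}
\alpha+\E[\theta_k]=1-(1-\lambda)(1+\lambda)=\lambda^2 .
\end{equation}
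The items are sold in the order $X_1,Y_1,\dots,X_\ell,Y_\ell,Z$. The players are as follows.
\begin{center}
\begin{tabular}{c|cccc}
player & $A_k$ & $B_k$ & $C_k,\ C_k'$ & $D$\\ \hline
value & $1$ & $\theta_k$ & $\theta_k$ & $1$\\
items & $X_k$ & $X_k,Y_k$ & $X_k$ & $Y_1,\dots,Y_\ell,Z$
\end{tabular}
\end{center}
Ties are broken in the order $A_k,B_k,C_k,C_k',D$. Call $D$ \emph{active} while he has won nothing.

\medskip\noindent\textbf{Strategies and beliefs.}
On $X_k$, player $A_k$ bids $0$ and $C_k,C_k'$ bid $\theta_k$. Player $B_k$ bids $\theta_k$ if $D$ is active, and $0$ otherwise.

If $D$ is active and $C_k$ won $X_k$ at a price of at most $\lambda$, let $d_k$ be that price. In all other cases let $d_k=0$. On $Y_k$, player $D$ bids $d_k$. Player $B_k$ bids $d_k$ if $d_k\le\theta_k$, and $0$ otherwise. On $Z$, player $D$ bids $0$.

No player who moves before $X_k$ knows anything about $\theta_k$, so $A_k$ and $D$ keep the prior on it until then. If $D$ is active and $C_k$ wins at a price $p\le\lambda$, then $D$ believes that $B_k$ alone has deviated, so that $\theta_k=p$. Other beliefs off the equilibrium path play no role.

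\medskip\noindent\textbf{Optimality.}
The bids of $A_k,C_k,C_k'$ are optimal as in Lemma \ref{lem:example}. An active $D$ expects each of his bids on the items $Y_k$ to be matched, and so to lose. He expects to get $Z$ for free, which gives him the largest possible utility. An inactive $D$ has nothing more to gain and pays nothing more.

On $Y_k$, player $B_k$ knows the competing bid $d_k$ and wins ties, and $d_k=0$ if he already holds $X_k$. So his bid there is optimal. Consider his bid on $X_k$ when $\theta_k>0$; the case $\theta_k=0$ is trivial. If $D$ is inactive, the strategy gets him $Y_k$ for free. If $D$ is active, winning $X_k$ costs at least $\theta_k$. Losing it means that $C_k$ wins at price $\theta_k\le\lambda$, and then $Y_k$ also costs at least $\theta_k$. He therefore cannot improve on the utility $0$ that the strategy gives him.

\medskip\noindent\textbf{Welfare.}
On the equilibrium path $D$ stays active until $Z$. Item $X_k$ goes to $A_k$ if $\theta_k=0$ and to $B_k$ otherwise, and $Y_k$ adds no value. By \eqref{eq:welfare}, $SW=\ell\lambda^2+1$. Giving $X_k$ to $A_k$, $Y_k$ to $B_k$ and $Z$ to $D$ has expected value
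\[
\ell(1+\E[\theta_1])+1=\ell(\lambda^2+\lambda)+1 .
\]
The ratio tends to $1+1/\lambda$ as $\ell\to\infty$.
\end{proof}

\section{Auctions with Public Bids}
\label{sec:public}

Lemma \ref{lem:floor} depends on a losing bid going unnoticed. In this section all bids are announced. We write $h_j$ for the announcements made before auction $j$; they determine $N_j$.

\subsection{Bayes-Nash Price of Anarchy}

As in \cite{PST12,ST12}, a player can follow his equilibrium strategy up to some auction and deviate only there. Here he does not know which auction to choose, so he picks one at random from a short list.

\begin{lemma}\label{lem:attempt}
Suppose that each player marks some of his auctions as \emph{candidates}, where the marking of auction $j$ depends only on $v_i$ and $h_j$. For an integer $K\ge1$, let $G$ be the set of players $i$ such that, in the equilibrium run, one of the first $K$ candidates of $i$ has price less than $v_i/2$. Then $\E\sum_{i\in G}v_i\le2K\cdot SW$.
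\end{lemma}
\begin{proof}
Player $i$ draws $k$ uniformly from $[K]$ and follows his equilibrium strategy until his $k$-th candidate. If it arrives, he bids $v_i/2$ there and $0$ afterwards. Up to that auction the run is the equilibrium run, so his earlier payments total at most $P_i$. If $i\in G$, then with probability at least $1/K$ the bid $v_i/2$ wins. His utility, averaged over $k$, is therefore at least $\frac{v_i}{2K}\one\{i\in G\}-P_i$. The equilibrium condition gives $\E[v_ix_i]=\E[u_i+P_i]\ge\frac1{2K}\E[v_i\one\{i\in G\}]$, and we sum over $i$.
\end{proof}

\begin{theorem}\label{thm:public-upper}
With public bids and arbitrarily correlated values, the Bayes-Nash price of anarchy of both auctions is at most $\min\{4\sqrt m+4,\ 20L+4\}$, where $L$ is the least positive integer with $L^L\ge8n$.
\end{theorem}
\begin{proof}
Whatever the candidates are, every player $i\in\opt(v)\setminus G$ is of at least one of three kinds:
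\begin{enumerate}
\item[(i)] $p_{\mu(i)}\ge v_i/2$;
\item[(ii)] $\mu(i)$ is not a candidate of $i$;
\item[(iii)] $i$ has at least $K$ candidates, and the first $K$ all have price at least $v_i/2$.
\end{enumerate}
Players of kind (i) have expected total value at most $2\rev$. We bound the other two kinds for two choices of candidates.

\medskip\noindent\textbf{The bound in terms of $m$.}
Let every player mark all his auctions. No player is of kind (ii). A player of kind (iii) has $v_i\le\frac2K\sum_jp_j$, and $|\opt(v)|\le m$. By Lemma \ref{lem:attempt} and $\rev\le SW$,
\[
SW_\opt\le\Big(2K+2+\frac{2m}K\Big)SW .
\]
Taking $K=\lceil\sqrt m\rceil$ gives the first bound.

\medskip\noindent\textbf{The bound in terms of $n$.}
Take $K=L$. The candidates will be the auctions that an outside observer expects to be cheap. For an integer $s$, let $\Omega_s$ be the event $W(v)\ge2^s$. Whenever $\Pr[\Omega_s]>0$, define
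\[
\pi_j^s=\Pr\big[p_j\ge2^{s-1}\mid h_j,\Omega_s\big],
\]
computed under equilibrium play. This is a function of $h_j$, which a player can evaluate without knowing whether $\Omega_s$ holds. Say that $i$ has \emph{scale} $s$ if $2^s\le v_i<2^{s+1}$. A player of scale $s$ marks those of his auctions $j$ for which $\pi_j^s\le1/K$. Players of value $0$, or of a scale with $\Pr[\Omega_s]=0$, mark nothing; they contribute nothing to $SW_\opt$. Note that $\Omega_s$ holds whenever $\opt(v)$ contains a player of scale $s$.

By Markov's inequality, applied conditionally on $\Omega_s$,
\[
\Pr[\Omega_s\text{ and }\pi_j^s>1/K]\ \le\ K\Pr[p_j\ge2^{s-1}].
\]
Since $\mu$ is injective, the expected total value of the players of kind (ii) is at most
\[
\sum_j\sum_s2^{s+1}K\Pr[p_j\ge2^{s-1}]\ \le\ 8K\rev .
\]
Here we used that $\sum_s2^{s+1}\one\{p\ge2^{s-1}\}\le8p$ for every $p\ge0$.

For kind (iii), fix $i$ and $s$. Condition on $\Omega_s$, but not on $v_i$. Consider the auctions $j$ with $i\in N_j$ and $\pi_j^s\le1/K$. Let $\mathcal E_k$ be the event that there are at least $k$ of them and the first $k$ all have price at least $2^{s-1}$. The event that $j$ is the $k$-th such auction and $\mathcal E_{k-1}$ holds is determined by $h_j$. On this event, the conditional probability of $p_j\ge2^{s-1}$ is at most $1/K$. Summing over $j$ gives
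\[
\Pr[\mathcal E_k\mid\Omega_s]\le\tfrac1K\Pr[\mathcal E_{k-1}\mid\Omega_s],
\qquad\text{hence}\qquad
\Pr[\mathcal E_K\mid\Omega_s]\le K^{-K}.
\]
If $i$ has scale $s$ and is of kind (iii), then both $\Omega_s$ and $\mathcal E_K$ hold. So the expected total value of the players of kind (iii) is at most
\[
nK^{-K}\sum_s2^{s+1}\Pr[W(v)\ge2^s]\ \le\ 4nK^{-K}SW_\opt\ \le\ \tfrac12SW_\opt .
\]
Altogether $SW_\opt\le2K\cdot SW+(8K+2)\rev+\frac12SW_\opt$, which gives $SW_\opt\le(20K+4)SW$.
\end{proof}

\subsection{Inefficiency with Correlated Values}

One family of examples matches both bounds. Fix $K\ge2$, and let $m=K^2$ and $\epsilon=1/m$. Draw a uniformly random $K$-element set $Q\subset[m]$; these will be the expensive auctions. There are three kinds of players.
\begin{itemize}
\item For each $(K+1)$-element set $S\subseteq[m]$ there is a \emph{traveler}, with value $1$ if $Q\subset S$ and $0$ otherwise.
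\item For each $j\in[m]$ there are two \emph{locals}, both with value $2$ if $j\in Q$ and $\epsilon$ otherwise.
\item For each $j\in[m]$ there is a \emph{guard} with value $z_Q$. The numbers $z_Q\in(0,\epsilon)$ are distinct, so a guard's value tells him $Q$.
\end{itemize}
Ties favor travelers over locals, and locals over guards.

In the item auction, traveler $S$ takes part in the auctions of $S$, and the locals and guard of $j$ take part in auction $j$. For the cut auction we use the linear matroid in $\R^m$ in which traveler $S$ is the indicator vector of $S$, and the locals and guard of $j$ are copies of the unit vector $e_j$. The $j$-th cut is the cocircuit of players with nonzero $j$-th coordinate, provided none of them has won. Otherwise it is any cocircuit that avoids the earlier winners.

A traveler of value $1$ knows that exactly one of his $K+1$ auctions is cheap, but not which one. With hidden losing bids he could try them all. With public bids, a failed attempt alerts the guards. In Appendix A we turn this into a proof of the following theorem.

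\begin{theorem}\label{thm:public-lower}
With public bids, both auctions above have a pure perfect Bayesian equilibrium with $SW_\opt/SW\ge K/3$.
\end{theorem}

Unlike the equilibrium of Theorem \ref{thm:matching-lower}, this one uses bids above value. They are made only off the equilibrium path, by guards who correctly expect to lose.

\begin{corollary}\label{cor:public}
With public bids and correlated values, the worst price of anarchy of either auction, over instances with at most $n\ge3$ players and at most $m$ auctions, is $\Theta(\min\{\sqrt m,\ \log n/\log\log n\})$.
\end{corollary}
\begin{proof}
In Theorem \ref{thm:public-upper} we have $L=O(\log n/\log\log n)$. The example has $K^2$ auctions and $\binom{K^2}{K+1}+3K^2\le K^{4K}$ players. Apply Theorem \ref{thm:public-lower} with the largest $K\ge2$ such that $K^2\le m$ and $K^{4K}\le n$. If there is no such $K$, the claimed expression is bounded by an absolute constant.
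\end{proof}

\subsection{Independent Values}

For independent values, the item auction has a constant price of anarchy even with public bids \cite[Theorem 3.1]{ST12}. We finish by showing that the cut auction does too. We do not claim that this constant is tight.

\begin{theorem}\label{thm:independent}
Let $c=1-(1+\sqrt2)e^{-\sqrt2}$. With public bids and independent values, the Bayes-Nash price of anarchy of the cut auction is at most $2/c<4.85$. For equilibria in which, almost surely, no winner pays more than his value, it is at most $1/c<2.43$.
\end{theorem}
\begin{proof}
Call a player's value and seed his type. Each announced bid is a function of one type and the earlier announcements, so the types remain independent conditionally on $h_j$. Let $F_j(b)=\Pr[p_j<b\mid h_j]$. Given $h_j$, a participant who bids $b$ in auction $j$ wins with probability at least $F_j(b)$, whatever his type. For $i\in N_j$ define
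\[
y_{ij}=\sup_{0\le b\le v_i}(v_i-b)F_j(b),
\]
and let $M_i\in[0,v_i]$ be the largest $y_{ij}$ over the auctions of $i$ in the equilibrium run ($0$ if there are none).

Fix $z\in(0,1)$. Player $i$ can follow his strategy until the first of his auctions with $y_{ij}>zv_i$, submit a bid with $(v_i-b)F_j(b)>zv_i$, and bid $0$ afterwards. If such an auction arrives, he has paid nothing before it. If none arrives, his utility is $u_i\ge u_i-u_i^+$. Since $u_i-u_i^+\le0$ always, the equilibrium condition gives $\E[u_i]\ge\E[zv_i\one\{M_i>zv_i\}]+\E[u_i-u_i^+]$. That is,
\begin{equation}\label{eq:maximal}
\E\big[v_i\one\{M_i>zv_i\}\big]\le\E[u_i^+]/z .
\end{equation}

Let $\varphi(z)=z+z\ln\frac1z$, with $\varphi(0)=0$, and let $z_0=e^{-\sqrt2}$. Then $\varphi'(z)=\ln\frac1z$ and $\varphi(z_0)=1-c$. For $i\in N_j$ with $v_i>0$, we have $F_j(b)\le\min\{1,M_i/(v_i-b)\}$ on $[0,v_i)$. Hence
\[
\E[p_j\mid h_j]\ \ge\ \int_0^{v_i}(1-F_j(b))\,db\ \ge\ v_i\Big(1-\varphi\Big(\frac{M_i}{v_i}\Big)\Big)\ \ge\ cv_i-\int_{z_0}^1v_i\one\{M_i>zv_i\}\ln\frac1z\,dz .
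\]
This holds for all pairs $i\in N_j$ in the run, so we may take $j=\mu(i)$ and sum over $i\in\opt(v)$. We extend the sum of the subtracted terms to all players and take expectations. By \eqref{eq:maximal} and $\int_{z_0}^1\frac1z\ln\frac1z\,dz=1$,
\[
c\,SW_\opt\ \le\ \rev+\sum_i\E[u_i^+].
\]
The right side is at most $2\,SW$, and it equals $SW$ when no winner pays more than his value.
\end{proof}

\section*{Appendix A: Proof of Theorem \ref{thm:public-lower}}

We treat the two auctions together, and call the set $Q$ the \emph{state}.

\medskip\noindent\textbf{Strategies.}
The \emph{alarm} is raised, for all later auctions, once some traveler $S$ wins or bids a positive amount in an auction other than $\max S$. This is a public event.
\begin{itemize}
\item Before the alarm, locals bid their values. A traveler $S$ of value $1$ bids $\epsilon$ in auction $\max S$. All other bids are $0$.
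\item After the alarm, players who have won bid $0$. The other locals and travelers bid their values. A guard bids $1$ if the auction contains a traveler of value $1$ who has not yet won, and $0$ otherwise.
\end{itemize}

Until the alarm is raised, the vector of the winner of auction $j$ is supported in $\{1,\dots,j\}$. So the cuts are the coordinate cuts, and the two games coincide.

After any history, the current auction contains both locals and the guard of some index, none of whom has won. Moreover, every local in it is accompanied by his twin. This is clear for the item auction. For the cut auction, a proper flat cannot contain all the unit vectors, parallel elements lie in the same flats, and cuts contain no earlier winners.

\medskip\noindent\textbf{Beliefs.}
For each state consistent with his value, a player counts the past bids of the others that depart from the strategies above. His belief is uniform on the states with the smallest count. The prior is uniform and the strategies are pure, so these beliefs follow Bayes' rule whenever it applies.

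\medskip\noindent\textbf{Optimality after the alarm.}
Fix any state. A player who has already won cannot gain, and bids $0$. Every other player faces, in each of his auctions, a bid at least as large as his value. A local faces his twin. A guard or a traveler of value $0$ faces a local's bid of at least $\epsilon$. A traveler of value $1$ faces a guard's bid of $1$. So no one can gain from the rest of the game. The strategies give each of these players exactly $0$, because guards never win and the others bid their values.

\medskip\noindent\textbf{Optimality before the alarm.}
The same argument covers locals, guards and travelers of value $0$. Consider a traveler $S$ of value $1$ who is about to bid. He has not won, since the alarm has not been raised. Let $T\subseteq S$ be his remaining auctions, including the current one. The states consistent with his value are $Q_t=S\setminus\{t\}$ for $t\in S$. We use the following observation.
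\begin{quote}
$(*)$ If $t<t'$ are in $S$, then, as long as there is no alarm, the prescribed bids in all auctions before $t$ are the same in states $Q_t$ and $Q_{t'}$.
\end{quote}
Indeed, the two states agree on $\{1,\dots,t-1\}$, so the locals bid the same amounts. The guards bid $0$. Both states contain an element that is at least $t$, so no traveler of value $1$ has reached his last auction, and all travelers bid $0$.

By $(*)$, the states $Q_t$ with $t\in T$ have equal counts. The traveler therefore gives them all the same probability $\rho\ge0$. His prescribed strategy gains $1-\epsilon$ in state $Q_{\max S}$, where he is the only traveler of value $1$ in his last auction and wins the tie with the locals. It gains $0$ in every other state. Its expected gain is thus $\rho(1-\epsilon)$.

Now take any pure continuation strategy. In state $Q_t$, a first win costs him at least $1$ unless it occurs in auction $t$ with the alarm not yet raised, and in that case it costs at least $\epsilon$. So he can gain in state $Q_t$ only if $t\in T$ and he makes a positive bid in auction $t$ with no earlier alarm. The gain is then at most $1-\epsilon$.

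Suppose he gains in state $Q_t$, and let $t'\in T$ with $t'>t$. By $(*)$ he sees the same history before auction $t$ in state $Q_{t'}$, so he makes the same positive bid there. Since $t\ne\max S$, this raises the alarm, and he gains nothing in state $Q_{t'}$. Hence he gains in at most one state, and his expected gain is at most $\rho(1-\epsilon)$. The strategies and beliefs therefore form a perfect Bayesian equilibrium.

\medskip\noindent\textbf{Welfare.}
On the equilibrium path the alarm is never raised. The auctions of $Q$ go to locals of value $2$. An auction $t\notin Q$ goes to traveler $Q\cup\{t\}$ if $t>\max Q$, and to a local of value $\epsilon$ otherwise. The set $Q$ splits the other $m-K$ auctions into $K+1$ gaps of equal expected size, so $\E[m-\max Q]=\frac{m-K}{K+1}\le K-1$. Therefore
\[
SW\le2K+\epsilon m+(K-1)=3K .
\]
On the other hand, take the travelers $Q\cup\{t\}$ for $t\notin Q$, together with one local for each $j\in Q$. These $m$ players can be matched to distinct items, and their vectors form a basis of $\R^m$. Each has value at least $1$. Hence $SW_\opt\ge K^2$ in both auctions, and $SW_\opt/SW\ge K/3$. \qed

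\end{document}
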